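# The ensemble Kalman filter as an Euler scheme with varying coefficients: strong rates for the continuous-time limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** The ensemble Kalman filter with perturbed observations and the stochastic ensemble Kalman inversion are commonly studied through stochastic differential equations (SDEs) with cubic drift and quadratic diffusion coefficients. For linear models and every ensemble size $J\ge2$, it is shown that the algorithms converge to these SDEs with an algebraic rate in $\mathcal L^p$ for all $p<J$. The optimal order $1/2$ is obtained for $p$ up to a fixed multiple of $J$. For the inversion, order $1/2$ holds with dimension-free constants, in $\mathcal L^1$ for all $J\ge 2$ and in $\mathcal L^2$ for all $J\ge6$. No stability, observability or rank condition is needed.

*Keywords:* ensemble Kalman filter, ensemble Kalman inversion, tamed Euler approximations, rate of convergence.

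## 1. Introduction

Building on the tamed scheme of [11], Sabanis [18] observed that dividing the drift and the diffusion coefficient of an SDE by one and the same factor preserves coercivity. The resulting explicit scheme inherits the moment bounds of the equation, and spare room in a monotonicity condition then yields strong order $1/2$. This idea is applied here to a problem from data assimilation, in which the factor is a matrix and is dictated by the algorithm.

Much of the theory of the ensemble Kalman filter [5] and of ensemble Kalman inversion [12] concerns their continuous-time limits, derived formally in [13] and [19]; see [1, 3, 7]. One therefore needs to know how close the algorithms are to these limits.

- For the inversion, Blömker, Schillings and Wacker [2] noticed the link with taming and proved strong convergence for a scalar model. With Weissmann [4], they proved convergence in probability for nonlinear problems and convergence of low moments of the error for linear ones.
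- For the filter, Lange and Stannat [15] treat bounded observation functions, which excludes linear observations. Their paper [16] concerns square-root filters, whose observations are not perturbed. Lange [14] admits unbounded coefficients by localisation.

The recent works [8, 9] address large-time behaviour. To the best of my knowledge, no algebraic rate in any $\mathcal L^p$ was known for the general linear filter or inversion with perturbed observations.

The difficulty is visible for two particles and a scalar unknown. Their half-distance and its discrete counterpart satisfy
$$
dU=-U^3dt+2^{-1/2}U^2dB,\qquad U_{k+1}=U_k+\frac{-hU_k^3+2^{-1/2}U_k^2\Delta_kB}{1+hU_k^2}.
$$
This has the form of Model 2 in [18], but the rate theorem there requires coercivity of order $10$, and only order $5$ is available. Moreover, the system obtained by adding the ensemble mean is not monotone. With partial observations, it is not even coercive in the Euclidean norm.

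Three observations overcome these obstacles. First, the matrix factor in the Kalman gain preserves coercivity with respect to a determinant, which gives moments of all orders below $J$. Second, in the inversion, the predicted anomalies solve a globally monotone equation, and the other components can be estimated one after another. Third, in the filter, the error can be measured in a norm that moves with the ensemble covariance. Inverse covariances are classical weights in Kalman filter stability, and the combination of a stability estimate with exponential integrability follows Hutzenthaler and Jentzen [10].

The section ends with some notation. The Euclidean and Hilbert–Schmidt norms are denoted by $|\cdot|$, their inner products by $\langle\cdot,\cdot\rangle$, and the operator norm by $\|\cdot\|$. For $p>0$, $\|\zeta\|_p:=(\mathbb E|\zeta|^p)^{1/p}$. Symmetric matrices are ordered as quadratic forms. Constants $C$ do not depend on $n$ and may change from line to line.

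## 2. Main results

Fix $T>0$, $J\ge2$ and matrices $A\in\mathbb R^{d\times d}$, $R\in\mathbb R^{d\times d_1}$, $H\in\mathbb R^{d_2\times d}$. On a filtered probability space satisfying the usual conditions, let $V^j$, $W^j$ $(j\le J)$ and $W$ be independent Wiener martingales of dimensions $d_1$, $d_2$ and $d_2$. The data are
$$
Y(t)=\int_0^ty(s)\,ds+\vartheta W(t),\qquad\vartheta\in\{0,1\}.
$$
An ensemble $(x^j)_{j\le J}$ has mean $m=J^{-1}\sum_jx^j$ and covariance $P=J^{-1}\sum_j(x^j-m)(x^j-m)^T$. The limit equation is
$$
dx^j=Ax^jdt+R\,dV^j+PH^T(dY-Hx^jdt+dW^j).\tag{2.1}
$$
For $n\ge1$, put $h=T/n$ and $t_k=kh$, and let $\Delta_k$ denote increments over $[t_k,t_{k+1}]$. The ensemble Kalman filter starts from $x_0^j=x^j(0)$ and is given by
$$
\begin{aligned}
x^j_{k+1/2}&=x^j_k+P_kH^T(I+hHP_kH^T)^{-1}(\Delta_kY-hHx^j_k+\Delta_kW^j),\\
x^j_{k+1}&=(I+hA)x^j_{k+1/2}+R\,\Delta_kV^j,
\end{aligned}\tag{2.2}
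$$
where $P_k$ is the covariance of $(x_k^j)_{j\le J}$. Its error is
$$
e_n:=\max_{0\le k\le n}\Big(\frac1J\sum_{j\le J}|x^j(t_k)-x^j_k|^2\Big)^{1/2}.
$$
The following conditions are used.

**A-1.** The initial ensemble is $\mathcal F_0$-measurable and has finite moments of all orders.

**A-2.** The path $y$ is continuous and $\mathcal F_0$-measurable, and $\sup_{t\le T}|y(t)|$ has finite moments of all orders.

**A-3.** $A=0$, $R=0$, $\vartheta=0$, and $y$ is constant in time.

**Remark 1.** In filtering, $\vartheta=1$ and $y=Hx^\dagger$. The signal $x^\dagger$ is independent of the Wiener processes above, so its path may be included in $\mathcal F_0$. Under A-3, (2.2) is the stochastic ensemble Kalman inversion for $y=Hx+\text{noise}$. A general nondegenerate noise covariance is reduced to $I$ by rescaling $H$ and $Y$.

**Theorem 1.** *Let A-1 and A-2 hold. For every $p<J$ there is an $\alpha>0$ such that $\|e_n\|_p\le Cn^{-\alpha}$. If A-3 also holds, the same is true for every $p<(J+3)/2$.*

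Thus mean-square convergence with an algebraic rate holds for the filter when $J\ge3$, and for the inversion when $J\ge2$.

**Theorem 2.** *There is a numerical constant $c_0>0$, independent of $J$, of the dimensions and of the model, such that under A-1 and A-2*
$$
\|e_n\|_p\le Cn^{-1/2}\qquad\text{for all }p\le c_0J.
$$

For the inversion, an explicit range is available. Define $p_J$ by
$$
\frac1{p_J}=\max\Big\{\frac2{J+3},\frac J{4J-2}\Big\}+\frac2{J+3}.
$$
Then $p_J\ge5/4$ for all $J\geq 2$, and $p_J>2$ for $J\ge6$.

**Theorem 3.** *Let A-1–A-3 hold and $p<p_J$. Then $\|e_n\|_p\le Cn^{-1/2}$. The constant depends only on $J$, $p$, $T$ and the $\mathcal L^{J+3}$-norm of*
$$
(\operatorname{tr}P(0))^{1/2}+(\operatorname{tr}HP(0)H^T)^{1/2}+|Hm(0)-y|.
$$

The order $1/2$ cannot be improved, and the range of $p$ cannot grow faster than $J$.

**Theorem 4.** *Let A-3 hold with $d=d_2=1$, $H=1$, $y=0$ and a deterministic initial ensemble with $P(0)>0$.*

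1. *For every $p>0$ and all random variables $\tilde m_n$ that are measurable functions of $(\Delta_kW^j)_{k<n,\,j\le J}$, one has $\liminf_n n^{1/2}\|m(T)-\tilde m_n\|_p>0$.*
2. *If $p\ge J+5$, then $\|e_n\|_p=\infty$ for every $n$.*

**Remark 2.** The constant $c_0$ produced by the proof is small, and the largest $p$ for which order $1/2$ holds is not determined here. Nonlinear forecast or observation maps are not treated.

## 3. Moment bounds

Put $N=J-1$ and $\varepsilon=J^{-1/2}$. Choose a $J\times N$ matrix $O$ whose columns are orthonormal and orthogonal to $(1,\dots,1)^T$. Set
$$
U=\varepsilon(x^1,\dots,x^J)O,\qquad G=HU,\qquad L=UG^T,\qquad\Gamma=GG^T,\qquad g=|G|^2.
$$
Then $P=UU^T$, and (2.1) becomes
$$
\begin{aligned}
dU&=(AU-LG)\,dt+\varepsilon(R\,dB'+L\,dB),\\
dm&=(Am+L(y-Hm))\,dt+\varepsilon(R\,d\beta'+L\,d\beta)+\vartheta L\,dW.
\end{aligned}\tag{3.1}
$$
Here $B=(W^1,\dots,W^J)O$ and $\beta=\varepsilon\sum_jW^j$, and $B',\beta'$ are formed in the same way from the $V^j$. Together with $W$, these are independent standard Wiener processes.

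Let $\kappa(t)=h\lfloor t/h\rfloor$. Hats denote the corresponding quantities for the continuous interpolation of (2.2). It solves (3.1) with $U,G,m$ on the right-hand side frozen at $\kappa(t)$, and with $L$ replaced by the varying coefficient
$$
L_n:=(I+hA)\hat L(\kappa(t))\big(I+h\hat\Gamma(\kappa(t))\big)^{-1}.
$$
Differences are written $\delta U=U-\hat U$, $\delta L=L-\hat L$, and so on. Note that $e_n^2=\max_k(|\delta U(t_k)|^2+|\delta m(t_k)|^2)$.

The first lemma controls one Gaussian step.

**Lemma 1.** *Let $\bar X\in\mathbb R^{d\times J}$ and $\Lambda\ge0$. Let $\Xi$ have independent centred Gaussian columns with covariances $s_i\Lambda$, where $s_i\le1/J$. Put $\Pi_0=I+\bar X\bar X^T$ and $\Pi_1=\Pi_0+\Lambda$. For $\eta\in(0,1)$ and $q=\eta J/2$,*
$$
\mathbb E\det\big(I+(\bar X+\Xi)(\bar X+\Xi)^T\big)^q\le(\det\Pi_1)^q\Big(\frac{\det\Pi_1}{\det\Pi_0}\Big)^{q\eta}.
$$

*Proof.* Let $a_i$ and $\xi_i$ be the columns of $\Pi_1^{-1/2}\bar X$ and $\Pi_1^{-1/2}\Xi$. Put $\tilde\Lambda=\Pi_1^{-1/2}\Lambda\Pi_1^{-1/2}$, so that $\sum_ia_ia_i^T\le I-\tilde\Lambda$. By concavity of $\log\det$, the logarithm of the determinant on the left is at most
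$$
\log\det\Pi_1+\sum_i\big(2\langle a_i,\xi_i\rangle+|\xi_i|^2\big)-\operatorname{tr}\tilde\Lambda.
$$
The Gaussian integral and $2qs_i\le\eta$ give
$$
\mathbb Ee^{q(2\langle a_i,\xi_i\rangle+|\xi_i|^2)}\le\det(I-\eta\tilde\Lambda)^{-1/2}\exp\big(q\eta\,a_i^T\tilde\Lambda(I-\eta\tilde\Lambda)^{-1}a_i\big).
$$
The quadratic forms in the exponent sum to at most $\operatorname{tr}\tilde\Lambda(I-\eta\tilde\Lambda)^{-1}(I-\tilde\Lambda)\le\operatorname{tr}\tilde\Lambda$. Hence each eigenvalue $x\in[0,1)$ of $\tilde\Lambda$ contributes to the logarithm of the expectation at most
$$
q\big(-\eta^{-1}\log(1-\eta x)-(1-\eta)x\big)\le-q\eta\log(1-x),
$$
as a comparison of power series shows. Finally, $\det(I-\tilde\Lambda)=\det\Pi_0/\det\Pi_1$. ∎

**Lemma 2.** *Let A-1 and A-2 hold. Then (3.1) has a unique global solution, and for every $p<J$*
$$
\Big\|\sup_{t\le T}(|U|+|m|)\Big\|_p+\sup_n\Big\|\max_{k\le n}\big(|\hat U(t_k)|+|\hat m(t_k)|\big)\Big\|_p<\infty.
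$$
*Moreover, $\mathbb E\exp\big(\frac J9\int_0^Tg\,dt\big)<\infty$.*

*Proof.* Put
$$
\varsigma=\frac{\varepsilon}{2(1+\sup|y|)},\qquad X=(U,\varsigma m),\qquad\Pi=I+XX^T,\qquad\Phi=\det\Pi.
$$
The variable $\varsigma$ is $\mathcal F_0$-measurable, and $\Phi\ge1+|X|^2$. The $J$ columns of $X$ are driven by independent noises, each with covariance rate at most $\varepsilon^2(RR^T+LL^T)$. The following fact is used repeatedly:
$$
D>0,\quad D\ge UU^T\quad\Longrightarrow\quad L^TD^{-1}L\le\Gamma.\tag{3.2}
$$
Fix $\eta\in(0,1)$ and $q=\eta J/2$.

*The equation.* By concavity, $d\log\Phi\le\operatorname{tr}(\Pi^{-1}d\Pi)$. Since $XX^T=\Pi-I$, $\operatorname{tr}LH=g$ and $|\varsigma y|\le1$, (3.2) gives
$$
d\log\Phi\le\big(-2g+g+C(1+\sqrt g)\big)dt+dM,\qquad d\langle M\rangle\le4\varepsilon^2(g+|R|^2)\,dt.
$$
Thus, for $0\le\lambda<q(1-\eta)$, the process $\exp(\lambda\int_0^tg\,ds-Ct)\Phi^q$ is a nonnegative local supermartingale up to the explosion time. This excludes explosion. The choice $\eta=1/2$, $\lambda=J/9$ gives the exponential moment.

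*The analysis step.* In this paragraph all quantities refer to the scheme at time $t_k$. Let $S=(I+hLH)^{-1}$, and let $\bar y$ be the average of $y$ over the step. Since $L(I+h\Gamma)^{-1}=SL$, the first line of (2.2) has the form of Lemma 1 with
$$
\bar X=S\big(U,\ \varsigma m+h\varsigma L\bar y\big),\qquad\Lambda=hSLL^TS^T.
$$
Write $\Pi_0=SDS^T$, so that
$$
D=(I+hLH)(I+hLH)^T+UU^T+(\varsigma m+h\varsigma L\bar y)(\varsigma m+h\varsigma L\bar y)^T.
$$
By (3.2),
$$
\frac{\det\Pi_1}{\det\Pi_0}=\det(I+hL^TD^{-1}L)\le\det(I+h\Gamma).\tag{3.3}
$$
Let $\nu=2(1+|H|^2)/(1-\eta)$ and $h\le1/\nu$. The inequality $|a+hb|^2\le(1+\nu h)|a|^2+(h+1/\nu)h|b|^2$, applied to the quadratic form of $D$, yields
$$
D+hLL^T\le(1+\nu h)\Pi+(2-\eta)hLL^T.
$$
Now use $\det S=\det(I+h\Gamma)^{-1}$, (3.2) and $1+(2-\eta)x\le(1+x)^{2-\eta}$ for $x\geq0$. They give
$$
\det\Pi_1\le e^{d\nu h}\,\Phi\,\det(I+h\Gamma)^{-\eta}.\tag{3.4}
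$$
When (3.3) and (3.4) are inserted in Lemma 1, the powers of $\det(I+h\Gamma)$ cancel. Therefore $\mathbb E[\Phi_{k+1/2}^q\mid\mathcal F_{t_k}]\le e^{Ch}\Phi_k^q$.

*The forecast step.* Apply Lemma 1 with $\bar X=(I+hA)X_{k+1/2}$ and $\Lambda=hRR^T$. For small $h$,
$$
\Pi_1\le(1+Ch)(I+hA)\Pi_{k+1/2}(I+hA)^T,\qquad\det\Pi_1/\det\Pi_0\le e^{h|R|^2}.
$$
Hence $e^{-Ct_k}\Phi_k^q$ is a supermartingale for all large $n$.

Given $p<J$, choose $\eta$ with $p<2q$. The maximal inequality for nonnegative supermartingales gives
$$
\mathbb E[\sup\Phi^{p/2}\mid\mathcal F_0]\le C\Phi(0)^{p/2}
$$
for both the equation and the scheme. Since $|U|+|m|\le2\Phi^{1/2}/\varsigma$, A-1 and A-2 yield the claim. For each of the finitely many remaining $n$, the iterates are bounded by polynomials in the data and the Gaussian increments, and so have all moments. ∎

The next lemma is a form of the argument that [18] uses for uniform estimates. It relies on Lenglart's inequality [17, Chapter IV, §4]. If $F\ge0$ and an increasing $F'\ge0$ are continuous and adapted, and $F\le F'+M$ for a continuous local martingale $M$ with $M(0)=0$, then
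$$
\mathbb E\sup_{t\le T}F^\gamma\le\frac{2-\gamma}{1-\gamma}\,\mathbb EF'(T)^\gamma,\qquad\gamma\in(0,1).
$$

**Lemma 3.** *Let $v\ge0$ be a continuous semimartingale with $dv=a\,dt+dM$ and $d\langle M\rangle\le4v\varphi^2dt$. Let $D,r_1,r_2\ge0$ be progressively measurable and suppose that, for some $\ell\ge2$,*
$$
a+(\ell-2)\varphi^2\le-D+2\sqrt v\,r_1+r_2^2.
$$
*Then, for every $q<\ell$ and every stopping time $\tau\le T$,*
$$
\Big\|\sup_{t\le\tau}\sqrt v+\Big(\int_0^\tau D\,dt\Big)^{1/2}\Big\|_q\le C(\ell,q)\Big\|\sqrt{v(0)}+\int_0^\tau r_1\,dt+\Big(\int_0^\tau r_2^2\,dt\Big)^{1/2}\Big\|_q.
$$

*Proof.* Stop all processes at $\tau$. For $\iota>0$, let $w=\iota+v+\int_0^\cdot D\,ds$, with running maximum $w^*$, and put
$$
\varrho=\sqrt{w(0)}+\int_0^\cdot r_1\,ds+\Big(\int_0^\cdot r_2^2\,ds\Big)^{1/2}.
$$
Itô's formula gives
$$
dw^{\ell/2}\le\tfrac\ell2w^{\ell/2-1}(2\sqrt w\,r_1+r_2^2)\,dt+dM'.
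$$
By Young's inequality, $w^{\ell/2}\le\theta(w^*)^{\ell/2}+C_\theta\varrho^\ell+M'$ for every $\theta>0$. After localising so that $w^*$ is bounded, apply Lenglart's inequality with $\gamma=q/\ell$, and take $\theta$ small enough to absorb the term in $w^*$. Then remove the localisation and let $\iota\to0$. ∎

Under A-3, put $\mu=Hm-y$ and $\Gamma_n=HL_n$. Then
$$
d\begin{pmatrix}U\\G\end{pmatrix}=\begin{pmatrix}L\\\Gamma\end{pmatrix}(-G\,dt+\varepsilon\,dB),\qquad d\begin{pmatrix}m\\\mu\end{pmatrix}=\begin{pmatrix}L\\\Gamma\end{pmatrix}(-\mu\,dt+\varepsilon\,d\beta).\tag{3.5}
$$
Let $\pi_k$ be the orthogonal projection onto the range of $\hat G(t_k)$. For $t\in[t_k,t_{k+1})$, put
$$
\xi(t)=1+h^{-1/2}\big(|\pi_k(B(t)-B(t_k))|+|\pi_k(\beta(t)-\beta(t_k))|\big).
$$
Then $L_n=L_n\pi_k$. Since $\pi_k$ has rank at most $N$, each conditional moment of $\xi(t)$ given $\mathcal F_{t_k}$ is bounded independently of the dimensions. Define
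$$
Z=1+\sup_{t\le T}\big(|U|+|G|+|\mu|+|\hat U|+|\hat G|+|\hat\mu|\big)+\Big(\int_0^T\big[|L|^2+(|L_n|^2+|\Gamma_n|^2)\xi^6\big]dt\Big)^{1/2}.
$$
For the limit equation, the threshold $J+3$ in the next lemma appears in [3].

**Lemma 4.** *Let A-1–A-3 hold and $q<J+3$. Then*
$$
\|Z\|_q+\Big\|\sup_{t\le T}\big(|m-m(0)|+|\hat m-m(0)|\big)\Big\|_{q/2}\le C,
$$
*where $C$ depends only on $q$ and the quantities listed in Theorem 3.*

*Proof.* Fix $\ell\in(\max\{q,2\},J+3)$ and put $c=(J+3-\ell)/J$. Let $a$ be a vector, $\Sigma$ a linear map and $\mathcal W$ a standard Wiener process. Itô's formula and Hölder's inequality bound the time derivative of $\|a+\Sigma\mathcal W(t)\|_\ell^2$, and give
$$
\|a+\Sigma\mathcal W(h)\|_\ell^2\le|a|^2+h\big(|\Sigma|^2+(\ell-2)\|\Sigma\|^2\big).\tag{3.6}
$$
At $t_k$, set $U'=\hat U(I+h\hat G^T\hat G)^{-1}$. Then
$$
L_n=U'\hat G^T,\qquad\hat U=U'+hL_n\hat G,\qquad\hat U(t_{k+1})=U'+\varepsilon L_n\Delta_kB.
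$$
In particular, $|U'|^2\le|\hat U|^2-2h|L_n|^2$. With norms taken conditionally on $\mathcal F_{t_k}$, (3.6) yields
$$
\|\hat U(t_{k+1})\|_\ell^2\le|\hat U(t_k)|^2-ch|L_n|^2.
$$
The same computation applies to $(\hat G,\Gamma_n)$. Since $I-h\Gamma_n$ is a contraction, one also has $\|\hat\mu(t_{k+1})\|_\ell^2\le|\hat\mu(t_k)|^2+\ell h|\Gamma_n|^2$. Put
$$
w_k=\big(|\hat U|^2+|\hat G|^2+\theta|\hat\mu|^2\big)(t_k)+\theta\int_0^{t_k}(|L_n|^2+|\Gamma_n|^2)\xi^6dt.
$$
For small $\theta=\theta(J,\ell)$, the conditional Minkowski inequality shows that $w_k^{\ell/2}$ is a supermartingale. Hence $\max_kw_k$ is bounded in $\mathcal L^{q/2}$.

Within a step, the drift changes each of $\hat U,\hat G,\hat\mu$ by at most its norm at the grid point. The martingale parts are controlled by the Burkholder–Davis–Gundy inequality. This bounds the hatted part of $Z$.

For the equation, apply Lemma 3 to $v=|U|^2+|G|^2+\theta|\mu|^2$, with
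$$
\varphi^2=\varepsilon^2\big(|L|^2+(1+\theta)|\Gamma|^2\big),\qquad D=\theta|L|^2,\qquad r_1=r_2=0.
$$
Finally, the drift integrals of $m$ and $\hat m$ are at most $\sqrt TZ^2$, and their quadratic variations are at most $Z^2$. ∎

## 4. Proof of main results

### 4.1. The inversion

*Proof of Theorem 3.* Let $\tau$ be the first grid point at which $h|\hat G|^2>1$, with $\tau=T$ if there is none. Then $\mathbf 1_{\{\tau<T\}}\le\sqrt hZ$. By Lemma 4 and $p_J\le(J+3)/4$,
$$
\|e_n\mathbf 1_{\{\tau<T\}}\|_p\le C\sqrt h.
$$
It remains to estimate the error on $[0,\tau]$. All suprema and integrals below are over this interval.

*Residuals.* Let $\lambda=|\hat G(\kappa)|^2$, so that $h\lambda\le1$. As $\hat\Gamma$ has rank at most $N$, one has $\lambda^2\le4N|\Gamma_n|^2$. Thus $\int\lambda^2\xi^6dt\le CZ^2$. The increments since time $\kappa$ satisfy
$$
|\hat U-\hat U(\kappa)|\le2\sqrt{h\lambda}\,|\hat U(\kappa)|\,\xi,\qquad|\hat G-\hat G(\kappa)|\le2\sqrt h\,\lambda\xi,\qquad|\hat\mu-\hat\mu(\kappa)|\le2\sqrt{h\lambda}\,Z\xi.
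$$
Define
$$
\rho_L=\hat L-L_n,\qquad f_U=\hat L\hat G-L_n\hat G(\kappa),\qquad f_m=\hat L\hat\mu-L_n\hat\mu(\kappa),
$$
and let $\rho_\Gamma,f_G,f_\mu$ be their images under $H$. The increment bounds, together with $|\hat L(\kappa)-L_n|\le h\lambda^{3/2}|\hat U(\kappa)|$ and its analogue for $\hat\Gamma$, give
$$
|\rho_L|+|\rho_\Gamma|\le C\sqrt hZ\lambda\xi^2,\qquad|f_G|\le C\sqrt h\lambda^2\xi^3,\qquad|f_U|+|f_m|+|f_\mu|\le C\sqrt hZ^2\lambda\xi^3.
$$
Consequently,
$$
\begin{aligned}
\int|f_G|\,dt+\Big(\int(|\rho_L|^2+|\rho_\Gamma|^2)\,dt\Big)^{1/2}&\le C\sqrt hZ^2,\\
\int(|f_U|+|f_m|+|f_\mu|)\,dt&\le C\sqrt hZ^3.
\end{aligned}\tag{4.1}
$$
By the definition of $p_J$, one may choose $r<\min\{(J+3)/2,\,4-2/J\}$ and $q<J+3$ with $1/r+2/q\le1/p$. Put $1/s=1/r+1/q$, so that $3s<J+3$.

*Step 1: predicted anomalies.* Write $\Delta=\delta G$ and $\bar G=(G+\hat G)/2$. Then
$$
d\Delta=-(\Gamma G-\hat\Gamma\hat G+f_G)\,dt+\varepsilon(\delta\Gamma+\rho_\Gamma)\,dB.
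$$
Since $\delta\Gamma=\bar G\Delta^T+\Delta\bar G^T$ and $2(\Gamma G-\hat\Gamma\hat G)=(\Gamma+\hat\Gamma)\Delta+2\,\delta\Gamma\,\bar G$, one obtains the monotonicity identity
$$
-2\langle\Delta,\Gamma G-\hat\Gamma\hat G\rangle+N\varepsilon^2|\delta\Gamma|^2=-D_0,\qquad D_0:=\tfrac1J|\delta\Gamma|^2+|G^T\Delta|^2+|\hat G^T\Delta|^2.
$$
Let $b_1=|\bar G\Delta^T|$ and $b_2=|\bar G^T\Delta|$. Then
$$
|\delta\Gamma|^2=2b_1^2+2\operatorname{tr}\big((\Delta^T\bar G)^2\big)\ge2b_1^2-2b_2^2,
$$
and hence $JD_0\ge2b_1^2+2Nb_2^2$. By the Cauchy–Schwarz inequality,
$$
\varepsilon^2|\delta\Gamma\,\Delta|^2\le\varepsilon^2(b_1+b_2)^2|\Delta|^2\le\frac J{2N}D_0|\Delta|^2.
$$
Take $v=|\Delta|^2$ and $\varphi=\varepsilon|(\delta\Gamma+\rho_\Gamma)^T\Delta|/|\Delta|$, with $\varphi=0$ when $\Delta=0$. For $2\le\ell<2+2N/J=4-2/J$, Young's inequality gives, with some $c>0$,
$$
a+(\ell-2)\varphi^2\le-cD_0+2|\Delta||f_G|+C|\rho_\Gamma|^2.
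$$
By Lemma 3, (4.1) and Lemma 4, the variable $\mathcal E_1:=\sup|\delta G|+(\int D_0\,dt)^{1/2}$ satisfies
$$
\|\mathcal E_1\|_r\le C\sqrt h\,\|Z^2\|_r\le C\sqrt h.
$$

*Step 2: the data misfit.* One has
$$
d\,\delta\mu=-(\Gamma\,\delta\mu+\delta\Gamma\,\hat\mu+f_\mu)\,dt+\varepsilon(\delta\Gamma+\rho_\Gamma)\,d\beta.
$$
Apply Lemma 3 to $v=|\delta\mu|^2$ with $D=2|G^T\delta\mu|^2$, $r_1=|\delta\Gamma||\hat\mu|+|f_\mu|$ and $r_2=C|\delta\Gamma+\rho_\Gamma|$. For $\mathcal E_2:=\sup|\delta\mu|+(\int|G^T\delta\mu|^2dt)^{1/2}$, this yields
$$
\|\mathcal E_2\|_s\le C\|Z\mathcal E_1+\sqrt hZ^3\|_s\le C\sqrt h.
$$

*Step 3: anomalies.* Here $\delta L=\delta U\,G^T+\hat U\,\delta G^T$ and
$$
d\,\delta U=-(\delta L\,G+\hat L\,\delta G+f_U)\,dt+\varepsilon(\delta L+\rho_L)\,dB.
$$
Moreover, $\langle\delta U,\delta L\,G\rangle=|\delta L|^2-\langle\hat U\delta G^T,\delta L\rangle$. Take $v=|\delta U|^2$, $\varphi=\varepsilon|\delta L+\rho_L|$ and $2\le\ell<J+3$. Since $(N+\ell-2)/J<2$,
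$$
a+(\ell-2)\varphi^2\le-c|\delta L|^2+2|\delta U|\big(|\hat U||\hat G^T\delta G|+|f_U|\big)+C\big(|\hat U|^2|\delta G|^2+|\rho_L|^2\big).
$$
For $\mathcal E_3:=\sup|\delta U|+(\int|\delta L|^2dt)^{1/2}$, Lemma 3 gives
$$
\|\mathcal E_3\|_s\le C\|Z\mathcal E_1+\sqrt hZ^3\|_s\le C\sqrt h.
$$

*Step 4: the mean.* Finally,
$$
d\,\delta m=-(\delta L\,\hat\mu+UG^T\delta\mu+f_m)\,dt+\varepsilon(\delta L+\rho_L)\,d\beta.
$$
The Burkholder–Davis–Gundy and Hölder inequalities yield
$$
\|\sup|\delta m|\|_p\le C\|Z(\mathcal E_2+\mathcal E_3)+\sqrt hZ^3\|_p\le C\sqrt h.
$$
No constant has involved $H$ or the dimensions, except through the initial quantities in the statement. ∎

### 4.2. The filter

In the filter, $A$ feeds unobserved errors back into observed ones, so the successive estimates above are no longer available. Put
$$
Q=(I+P)^{-1},\qquad|\Theta|_Q=|Q^{1/2}\Theta|,\qquad\gamma=g+|H|^2+|R|^2+|A|,
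$$
where $P$ is the covariance of the solution of (2.1). Then
$$
\begin{gathered}
|\Theta|_Q\le|\Theta|\le(1+|U|)|\Theta|_Q,\qquad\|Q^{1/2}U\|\le1,\\
|L|_Q^2\le g,\qquad|H\Theta|\le\sqrt\gamma\,|\Theta|_Q.
\end{gathered}\tag{4.2}
$$

**Lemma 5.** *Let $d\Theta=(A\Theta+F)\,dt+\Psi\,d\mathcal B$, where $\mathcal B$ is a $d_2\times k$ matrix of independent Wiener martingales and $k\le J$. Then $v=|\Theta|_Q^2$ satisfies $dv=a\,dt+dM$ and $d\langle M\rangle\le4v\varphi^2dt$, with*
$$
a+J\varphi^2\le10\gamma v+2\sqrt v\,|F|_Q+4J|\Psi|_Q^2.
$$

*Proof.* Let $\Sigma=(R,L)$, and let $\tilde B$ be obtained by stacking $B'$ and $B$. Then $|\Sigma|_Q^2\le\gamma$ and
$$
dP=\big(AP+PA^T-2LL^T+N\varepsilon^2\Sigma\Sigma^T\big)dt+\varepsilon\big(\Sigma\,d\tilde B\,U^T+U\,d\tilde B^T\Sigma^T\big).
$$
Also, $dQ=-Q\,dP\,Q+Q\,dP\,Q\,dP\,Q$. The contributions to $a$ are estimated in turn.

Since $P=Q^{-1}-I$, the terms containing $A$ add up to $\operatorname{tr}\big(\Theta^TQ(A+A^T)Q\Theta\big)\le2\gamma v$. The remaining drift of $P$ contributes at most $2|L^TQ\Theta|^2\le2\gamma v$.

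For a vector $w$, (4.2) and $|U|_Q^2\le N$ show that the quadratic variation rate of $Q^{1/2}dP\,Q^{1/2}w$ is at most
$$
2\varepsilon^2(1+N)\gamma|w|^2=2\gamma|w|^2.
$$
So the second-order term of $Q$ contributes at most $2\gamma v$. By the Kunita–Watanabe inequality, the covariation of $Q$ and $\Theta$ contributes at most
$$
2(2\gamma v)^{1/2}(k|\Psi|_Q^2)^{1/2}\le2\gamma v+k|\Psi|_Q^2.
$$
Adding the terms in $F$ and $\Psi$ gives $a\le8\gamma v+2\sqrt v|F|_Q+2k|\Psi|_Q^2$.

Finally,
$$
dM=2\operatorname{tr}(\Theta^TQ\Psi\,d\mathcal B)-2\varepsilon\operatorname{tr}(\Theta^TQ\Sigma\,d\tilde B\,U^TQ\Theta).
$$
One may therefore take $\varphi^2=2|\Psi|_Q^2+2\varepsilon^2\gamma v$. ∎

*Proof of Theorem 2.* Write $\zeta_n=\mathcal O(h^\alpha)$ if $\sup_nh^{-\alpha}\|\zeta_n\|_{cJ}<\infty$ for some numerical constant $c\in(0,1)$. The supremum may depend on the model, but $c$ may not. By Hölder's inequality, this notation obeys the usual rules for sums and products. Lemma 2 gives
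$$
Z':=1+\sup|y|+\sup(|U|+|m|)+\max_k(|\hat U|+|\hat m|)(t_k)=\mathcal O(1),\qquad e^{48\int_0^T\gamma\,dt}=\mathcal O(1).
$$

*Residuals.* Let $\rho=\hat L-L_n$. Let $f_U$ and $f_m$ now denote the drifts in (3.1) evaluated at $(\hat U(t),\hat m(t))$, minus the drifts of the scheme. Let $\xi'-1$ be $h^{-1/2}$ times the norm of the increment of all the Wiener processes since $\kappa(t)$.

The increments of $(\hat U,\hat m)$ within a step are at most $C\sqrt hZ'^3\xi'$. The coefficients in (3.1) are polynomials of degree at most three, and $|\hat L(\kappa)-L_n|\le ChZ'^4$. Therefore
$$
|\rho|+|f_U|+|f_m|\le C\sqrt h\,Z'^9\xi'^3.
$$
Both $\sqrt h\sup\xi'$ and $\int_0^T\xi'^6dt$ have all moments bounded uniformly in $n$. Hence
$$
\sup_{t\le T}(|\hat U|+|\hat m|)=\mathcal O(1),\qquad\Big(\int_0^T(|\rho|+|f_U|+|f_m|)^2dt\Big)^{1/2}=\mathcal O(\sqrt h).\tag{4.3}
$$

*Anomalies.* One has
$$
d\,\delta U=(A\,\delta U-\delta L\,G-\hat LH\,\delta U+f_U)\,dt+\varepsilon(\delta L+\rho)\,dB.
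$$
Let $v=|\delta U|_Q^2$ and $\tau=\inf\{t:v\ge1\}\wedge T$. Before $\tau$, (4.2) gives $\|Q^{1/2}\hat U\|\le2$ and $|\hat G|\le2\sqrt\gamma$. Thus
$$
|\hat L|_Q\le4\sqrt\gamma,\qquad|\delta L|_Q=|\delta U\,G^T+\hat U(H\delta U)^T|_Q\le3\sqrt{\gamma v}.
$$
In Lemma 5 one therefore has $|F|_Q\le7\gamma\sqrt v+|f_U|$ and $4J|\Psi|_Q^2\le72\gamma v+8|\rho|^2$. It follows that
$$
a+J\varphi^2\le96\gamma v+2\sqrt v\,|f_U|+8|\rho|^2.
$$
Apply Lemma 3 with $\ell=J+2$ to $v\exp(-96\int_0^t\gamma\,ds)$, and then remove the exponential weight. By (4.3),
$$
\sup_{t\le\tau}\sqrt v=\mathcal O(\sqrt h).
$$
Since $\mathbf 1_{\{\tau<T\}}\le\sup_{t\le\tau}\sqrt v$, (4.2) and (4.3) yield
$$
\sup_{t\le T}|\delta U|\le\Big(1+2\sup_{t\le T}|U|+\sup_{t\le T}|\hat U|\Big)\sup_{t\le\tau}\sqrt v=\mathcal O(\sqrt h).
$$
Consequently, $\sup_{t\le T}|\delta L|=\mathcal O(\sqrt h)$.

*The mean.* One has
$$
d\,\delta m=\big(A\,\delta m-LH\,\delta m+\delta L(y-H\hat m)+f_m\big)dt+(\delta L+\rho)(\varepsilon\,d\beta+\vartheta\,dW).
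$$
For $v=|\delta m|_Q^2$, Lemma 5 and (4.2) give
$$
a+J\varphi^2\le12\gamma v+2\sqrt v\big(|\delta L||y-H\hat m|+|f_m|\big)+8J|\delta L+\rho|^2.
$$
Lemma 3, applied on $[0,T]$ to $v\exp(-12\int_0^t\gamma\,ds)$, shows as before that $\sup_{t\le T}|\delta m|=\mathcal O(\sqrt h)$. Hence $e_n=\mathcal O(\sqrt h)$, which is the assertion. ∎

*Proof of Theorem 1.* By Lemma 2, $\sup_n\|e_n\|_{p'}<\infty$ for every $p'<J$. Under A-3, Lemma 4 gives the same bound for every $p'<(J+3)/2$. Choose such a $p'>p$ and interpolate, by Hölder's inequality, between this bound and Theorem 2. ∎

## Appendix

*Proof of Theorem 4.* In this example $P=|U|^2$, and
$$
dU=-PU\,dt+\varepsilon P\,dB,\qquad dm=-Pm\,dt+\varepsilon P\,d\beta.
$$
The coefficients of the first equation are locally Lipschitz and vanish at the origin, so $U$ never vanishes. Itô's formula shows that $\varrho=(\varepsilon|U|)^{-1}$ satisfies
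$$
d\varrho=\frac{J+4}{2\varrho}\,dt+db
$$
for a scalar Wiener process $b$. Thus $\varrho$ is a Bessel process of dimension $J+5$. Its density at time $T$ is comparable to $x^{J+4}$ near zero, so $\mathbb E|U(T)|^p=\infty$ for $p\ge J+5$. For fixed $n$ the iterates have all moments, and assertion 2 follows.

Assertion 1 uses the conditioning argument of Clark and Cameron [6]. Put $F(t)=P(t)\exp(\int_0^tP\,ds)$, which depends only on $B$. Then
$$
m(T)=e^{-\int_0^TP\,ds}\Big(m(0)+\varepsilon\int_0^TF\,d\beta\Big).
$$
Conditionally on $B$ and on the increments of $\beta$, the variable $\tilde m_n$ is constant, while $m(T)$ is Gaussian with variance
$$
\sigma_n^2=\varepsilon^2e^{-2\int_0^TP\,ds}\sum_{k<n}\int_{t_k}^{t_{k+1}}(F-\bar F_k)^2dt.
$$
Here $\bar F_k$ is the average of $F$ over the step.

The process $F$ is an Itô process with continuous coefficients and a nowhere vanishing diffusion coefficient. After localisation, freezing these coefficients on each step changes the sum by $o(h)$ in probability. For a Wiener process in place of $F$, each summand has mean $h^2/6$ and variance of order $h^4$. Therefore
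$$
\frac{\sigma_n^2}h\longrightarrow\frac{\varepsilon^2}6e^{-2\int_0^TP\,ds}\langle F\rangle_T>0\qquad\text{in probability}.
$$
Among all translates of a centred Gaussian variable, the centred one has the smallest $p$th absolute moment. Hence $\mathbb E|m(T)-\tilde m_n|^p\ge c_p\,\mathbb E\sigma_n^p$ with $c_p>0$, and Fatou's lemma completes the proof. ∎
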